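\documentclass[12pt]{amsart}

\title{On Sparse Forms and Generic Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\rmax}{r_{\mathrm{max}}}
\newcommand{\br}{\underline{r}}
\newcommand{\defining}[1]{\textbf{#1}}

\begin{document}

\begin{abstract}
We determine the Waring rank and the border rank of a general form with any prescribed set of monomials, up to a factor that is polynomial in the number of variables and independent of the degree.
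It follows that, in any fixed number of variables, there are forms of every degree with a bounded number of terms whose border rank is at least $1-\varepsilon$ times the generic value given by the parameter count.
This exceeds the cactus barrier by a factor exponential in the number of variables.
The same method gives piecewise constant weights on a cube for which every cubature formula needs nearly as many nodes as the parameter count predicts.
\end{abstract}

\maketitle

\section{Introduction}

Almost every homogeneous polynomial needs many terms when written as a sum of powers of linear forms, but this is difficult to prove for any polynomial with a short description.
We show here that high rank already occurs among forms with very few monomials.

Let $S=\C[x_1,\dotsc,x_n]$, let $S_d$ be its part of degree $d$, and put $N=\dim S_d=\binom{n+d-1}{n-1}$.
The \defining{Waring rank} $r(F)$ of $F\in S_d$ is the least $r$ for which
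\[
  F=\ell_1^d+\dotsb+\ell_r^d \quad\text{with}\quad \ell_1,\dotsc,\ell_r\in S_1,
\]
and the \defining{border rank} $\br(F)$ is the least $r$ for which $F$ is a limit of such sums.
By the Alexander--Hirschowitz theorem \cite{AH}, the \defining{generic rank} is $\rgen=\lceil N/n\rceil$ for $d\geq5$.
This is also the largest border rank.
Blekherman and Teitler \cite{BT} proved that the maximum rank satisfies $\rmax\leq2\rgen$.
For $n\times n\times n$ tensors, Buczy\'nski and Micha{\l}ek \cite{BM} recently replaced the factor $2$ by $1+o(1)$.

These results locate the top of the range of ranks, but they do not say which forms lie there.
The problem of finding forms of nearly generic rank is raised in \cite{HPST}.
For a family depending on $K$ parameters, counting dimensions proves only that the rank is at least $K/n$.
For fixed $n$, lower bounds from minors of matrices of linear forms cannot exceed $(2^{2-n}+o(1))N$, an exponentially small fraction of $\rgen$.
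This is the \defining{cactus barrier}, which we recall in Section~\ref{sec:applications}.

Let $A$ be a nonempty set of monomials of degree $d$, and let $U_A\subset S_d$ be its span.
Write $r(A)$ and $\br(A)$ for the rank and the border rank of a general member of $U_A$.
A \defining{divisor} of $A$ is a monomial that divides some member of $A$.
We count divisors in two ways:
\begin{align*}
  h(A)&=\max_{0\leq j\leq d}\ \#\{\text{divisors of $A$ of degree $j$}\},\\
  s(A)&=\max_{1\leq i\leq n}\ \#\{\text{divisors of $A$ in which $x_i$ has exponent exactly $1$}\}.
\end{align*}
Our first result says that these two numbers govern the Waring problem for every set of monomials.

\begin{theorem}\label{thm:sparse}
Let $n,d\geq2$ and let $A$ be any nonempty set of monomials of degree $d$ in $n$ variables.
Then
\[
  \frac{h(A)}{n}\leq\br(A)\leq n^2h(A)
  \qquad\text{and}\qquad
  \frac{s(A)}{n}\leq r(A)\leq 6n^2s(A).
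\]
The upper bounds hold for every form in $U_A$.
\end{theorem}

The constant $1/n$ is optimal in both lower bounds.
It is the constant of the parameter count, now applied to the divisors of $A$ in place of the members of $A$.
A bounded number of monomials can have almost $N$ divisors of one degree, and this gives our second result.

\begin{theorem}\label{thm:few}
Let $k\geq n\geq2$ and $d\geq2$, and put $m=\lceil d/k\rceil$.
Let
\[
  F=\sum_{\substack{\beta=(\beta_2,\dotsc,\beta_n)\in\N^{n-1}\\ m|\beta|\leq d}}
  c_\beta\,x_1^{d-m|\beta|}x_2^{m\beta_2}\dotsm x_n^{m\beta_n},
\]
where the $c_\beta$ are algebraically independent over $\Q$.
Then $F$ has at most $\binom{k+n-1}{n-1}$ terms, and
\[
  r(F)\geq\br(F)\geq\Bigl(1-\frac{n-1}{k}\Bigr)^{n-1}\frac{N}{n}.
\]
\end{theorem}

If $k\geq(n-1)^2/\varepsilon$, the right side is at least $(1-\varepsilon)N/n$.
The bound on the number of terms does not involve $d$, and one finite list of coefficients serves in all degrees.
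By the Lindemann--Weierstrass theorem, the numbers $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},e^{\sqrt7},\dotsc$ will do.
If $k$ tends to infinity with $d$, however slowly, the border rank of $F$ is asymptotically the largest possible.

\medskip

The lower bounds rest on a statement about arbitrary varieties.
Let $V$ be a finite-dimensional complex vector space and let $X\subset\PP V$ be smooth, irreducible and locally closed.
Let $\hat X\subset V\setminus\{0\}$ be the cone over $X$ with its vertex removed.
The \defining{$X$-rank} and \defining{$X$-border rank} are defined as above, with elements of $\hat X$ in place of powers.
For $y\in\hat X$, write $T_y\subset V$ for the tangent space to $\hat X$ at $y$.

\begin{theorem}\label{thm:tangent}
Let $U\subset V$ be a nonzero linear subspace with basis $u_1,\dotsc,u_K$.
\begin{enumerate}
\item[(a)] If a general element of $U$ has $X$-rank at most $r$, then $U\subset T_{y_1}+\dotsb+T_{y_r}$ for some $y_1,\dotsc,y_r\in\hat X$.
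\item[(b)] If a general element of $U$ has $X$-border rank at most $r$, then $(u_1,\dotsc,u_K)$ lies in the Zariski closure of the set of $K$-tuples that are contained in a sum of $r$ tangent spaces.
\end{enumerate}
\end{theorem}

This is an elementary relative of Terracini's lemma.
For matrices, part (a) is the observation behind Flanders' theorem on spaces of bounded rank \cite{Fla}.
Its use for forms is that the partial derivatives of \emph{all} members of $U$ count toward the rank of \emph{one} general member, at the cost of a factor $n$ however large $K$ is.

We should say plainly what is not proved.
The coefficients in Theorem~\ref{thm:few} are transcendental, and we do not know a choice of rational coefficients that works in all degrees.
So the theorem does not produce integer forms of nearly generic rank in polynomial time.
Our results also do not determine $\rmax$.

\section{Proofs of Main Theorems}

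We treat linear spaces first, and then the lower and the upper bounds for sparse forms.

\subsection{Linear spaces of bounded rank}

Let $\Sigma_r\colon\hat X^r\to V$ be the addition map.
The closure of its image consists of the vectors of $X$-border rank at most $r$.

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
(a) We may assume that a general element of $U$ has rank exactly $r$.
Then some irreducible component $Y$ of $\Sigma_r^{-1}(U)$, with its reduced structure, dominates $U$.
By generic smoothness there is a point $y=(y_1,\dotsc,y_r)$ of $Y$ at which the differential maps the tangent space of $Y$ onto $U$.
This tangent space lies in $T_{y_1}\oplus\dotsb\oplus T_{y_r}$, and the differential is addition.

(b) Consider the variety of all tuples $(y_l,w_{li})$, where $y_l\in\hat X$ and $w_{li}\in T_{y_l}$ for $1\leq l\leq r$ and $1\leq i\leq K$.
Let $\mathcal T\subset V^K$ be the closure of its image under
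\[
  (y_l,w_{li})\mapsto\Bigl(\sum_l w_{l1},\dotsc,\sum_l w_{lK}\Bigr).
\]
We must show that $(u_1,\dotsc,u_K)\in\mathcal T$.

Let $L$ be an algebraic closure of the rational function field $\C(c_1,\dotsc,c_K)$, and put $v=\sum c_iu_i$.
Since $U$ lies in the closure of the image of $\Sigma_r$, the point $v$ lies in the closure of the image of $\Sigma_r$ over $L$.
Hence there are points $y_1,\dotsc,y_r$ of $\hat X$ with coordinates in the Laurent series field $L((t))$ such that
\begin{equation}\label{eq:laurent}
  y_1+\dotsb+y_r=v+O(t).
\end{equation}
(Take an irreducible curve through $v$ whose general point is in the image, and a curve in $\hat X^r$ dominating it.
Then expand in a local parameter at a point over $v$ of the smooth completion of the second curve.)

The derivation $\partial/\partial c_i$ extends to $L$.
Acting on coefficients, it extends further to a derivation $\delta_i$ of $L((t))$ that kills $\C$ and preserves $tL[[t]]$.
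If $f$ is a complex polynomial vanishing on $\hat X$, then applying $\delta_i$ to $f(y_l)=0$ gives $df_{y_l}(\delta_iy_l)=0$.
Thus $\delta_iy_l$ is tangent to $\hat X$ at $y_l$, and the $K$-tuple with entries $\sum_l\delta_iy_l$ satisfies every equation of $\mathcal T$.
By \eqref{eq:laurent}, these entries are $u_i+O(t)$.
Setting $t=0$ completes the proof.
\end{proof}

We now take $X$ to be the Veronese variety, so that $\hat X$ consists of the nonzero powers $\ell^d$.
The tangent space at $\ell^d$ is $\ell^{d-1}S_1$.

\begin{definition}
For a subspace $U\subset S_d$ and $0\leq j\leq d$, let $h_j(U)$ be the dimension of the subspace of $S_j$ spanned by all partial derivatives of order $d-j$ of all members of $U$.
\end{definition}

\begin{corollary}\label{cor:derivatives}
If a general member of a nonzero subspace $U\subset S_d$ has border rank at most $r$, then $h_j(U)\leq nr$ for every $j$.
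\end{corollary}

\begin{proof}
The case $j=0$ is clear.
For $j\geq1$, every derivative of order $d-j$ of a form in $\ell^{d-1}S_1$ lies in the $n$-dimensional space $\ell^{j-1}S_1$.
So if $K$ forms lie in a sum of $r$ tangent spaces, their derivatives of order $d-j$ span a space of dimension at most $nr$.
This condition on a $K$-tuple is given by the vanishing of minors, so it is closed.
Now apply Theorem~\ref{thm:tangent}(b).
\end{proof}

\begin{remark}\label{rem:independent}
Suppose that $U$ is spanned by forms $u_1,\dotsc,u_K$ with rational coefficients.
The set of $c\in\C^K$ with $\br(\sum c_iu_i)\leq r$ is Zariski closed and defined over $\Q$.
If it contains a point with algebraically independent coordinates, it is all of $\C^K$.
So algebraically independent coefficients always give the border rank of a general member of $U$.
\end{remark}

\subsection{Lower bounds for sparse forms}

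To bound rank, we first differentiate with respect to one variable, which removes the summands not involving it.
This step is borrowed from the work of Carlini, Catalisano and Geramita on monomials \cite{CCG}; see also \cite{BuT}.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:sparse}]
The partial derivatives of the members of $U_A$ span the same space as the divisors of $A$.
So $h_j(U_A)$ is the number of divisors of degree $j$, and Corollary~\ref{cor:derivatives} gives $h(A)\leq n\,\br(A)$.

Put $r=r(A)$, and number the variables so that the maximum defining $s(A)$ is attained at $i=1$.
Let $A'$ consist of the monomials $\mu/x_1$, where $\mu\in A$ is divisible by $x_1$.
Then $s(A)$ is the number of divisors of $A'$ that do not involve $x_1$.

The operator $\partial/\partial x_1$ maps $U_A$ onto $U_{A'}$, and it kills $\ell^d$ whenever $\ell$ does not involve $x_1$.
So a general member of $U_{A'}$ has rank at most $r$ with respect to the open subset of the Veronese variety formed by the points $[(x_1+\lambda)^{d-1}]$, where $\lambda$ is a linear form in $x_2,\dotsc,x_n$.
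By Theorem~\ref{thm:tangent}(a), there are forms $\ell_l=x_1+\lambda_l$ of this kind with
\begin{equation}\label{eq:span}
  U_{A'}\subset\ell_1^{d-2}S_1+\dotsb+\ell_r^{d-2}S_1.
\end{equation}

Let $E\subset\C[[x_2,\dotsc,x_n]]$ be the span of the $nr$ power series
\[
  \exp(\lambda_l),\quad x_2\exp(\lambda_l),\quad\dotsc,\quad x_n\exp(\lambda_l)
  \qquad(1\leq l\leq r).
\]
We claim that every divisor $\mu$ of $A'$ not involving $x_1$ is the lowest degree part of an element of $E$.
This is clear for $\mu=1$, so let $\mu$ have degree $j\geq1$.
Differentiating \eqref{eq:span} shows that $\mu\in\sum_l\ell_l^{j-1}S_1$.
Since $\ell_l,x_2,\dotsc,x_n$ is a basis of $S_1$, this sum consists exactly of the degree $j$ parts of the series $\exp(x_1)f$ with $f\in E$.
So for some $f\in E$, with homogeneous parts $f_0,f_1,\dotsc$, we have
\[
  \mu=\sum_{i=0}^{j}\frac{x_1^{j-i}}{(j-i)!}\,f_i.
\]
Comparing powers of $x_1$ gives $f_0=\dotsb=f_{j-1}=0$ and $f_j=\mu$, as claimed.

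Power series whose lowest degree parts are distinct monomials are linearly independent.
Therefore $s(A)\leq\dim E\leq nr$.
\end{proof}

We will twice use the inequality
\begin{equation}\label{eq:binomial}
  \frac{\dim S_j}{\dim S_d}=\prod_{i=1}^{n-1}\frac{j+i}{d+i}\geq\Bigl(\frac jd\Bigr)^{n-1}
  \qquad(0\leq j\leq d).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Let $A$ be the set of monomials of $F$.
Since $m|\beta|\leq d$ implies $|\beta|\leq k$, it has at most $\binom{k+n-1}{n-1}$ members.
Put $j=d-(n-1)(m-1)$.
From $m-1<d/k$ we get
\[
  j>d\Bigl(1-\frac{n-1}{k}\Bigr)>0.
\]

Take any monomial of degree $j$, and round each of the exponents of $x_2,\dotsc,x_n$ up to a multiple of $m$.
The result has degree at most $d$, so multiplying it by a power of $x_1$ gives a member of $A$.
Thus every monomial of degree $j$ is a divisor of $A$, and $h(A)\geq\dim S_j$.
By Remark~\ref{rem:independent} and the lower bound just proved, $\br(F)=\br(A)\geq(\dim S_j)/n$.
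The theorem follows from \eqref{eq:binomial}.
\end{proof}

\subsection{Upper bounds for sparse forms}

For a single monomial, a border decomposition was given by Landsberg and Teitler \cite{LT}, and exact decompositions come from grids of roots of unity \cite{CCG,BBT}.
We need the grids of different monomials to overlap as much as their divisors do.
We therefore take all nodes from one nested sequence, as in Smolyak's sparse grids \cite{Smo}.
The resulting error terms are removed by interpolation, following Bini \cite{Bin}.
The next lemma shows that symmetry of the nodes keeps the number of error terms small.

\begin{lemma}\label{lem:grid}
Let $x^\alpha$ be a monomial of degree $d$, let $q\geq1$ be an integer, and put $J=\lfloor\alpha_1/q\rfloor$.
For $2\leq i\leq n$, let $Z_i\subset\C$ be a finite set satisfying one of the following:
\begin{enumerate}
\item[(i)] $\alpha_i=0$ and $Z_i=\{0\}$;
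\item[(ii)] $|Z_i|>\alpha_i$, and $P_i(u)=\prod_{z\in Z_i}(u-z)$ is a polynomial in $u^q$.
\end{enumerate}
Then there are constants $w_z$ and forms $G_1,\dotsc,G_J$ such that, for all $\tau\neq0$,
\begin{equation}\label{eq:grid}
  \tau^{\alpha_1-d}\sum_{z\in Z_2\times\dotsb\times Z_n}w_z\,(x_1+\tau z_2x_2+\dotsb+\tau z_nx_n)^d
  =x^\alpha+\sum_{j=1}^{J}\tau^{jq}G_j.
\end{equation}
\end{lemma}

\begin{proof}
We first find weights $w_i\colon Z_i\to\C$ whose moments $M_i(b)=\sum_{z\in Z_i}w_i(z)z^b$ satisfy
\[
  M_i(\alpha_i)=1,\qquad M_i(b)=0\quad\text{unless } b\in\alpha_i+q\N.
\]
In case (i), take $w_i(0)=1$.
In case (ii), use Lagrange interpolation to choose $w_i$ so that, for every polynomial $f$, the sum $\sum w_i(z)f(z)$ is the coefficient of $u^{\alpha_i}$ in the remainder of $f$ modulo $P_i$.
If $b\leq\alpha_i$, the remainder of $u^b$ is $u^b$ itself.
For any $b$, the remainder of $u^b$ involves only exponents congruent to $b$ modulo $q$.
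These two facts give the required moments.

Now put $w_z=\binom{d}{\alpha}^{-1}\prod_iw_i(z_i)$, where $\binom d\alpha$ is the multinomial coefficient.
The coefficient of $x^\beta$ on the left side of \eqref{eq:grid} is
\[
  \binom{d}{\alpha}^{-1}\binom{d}{\beta}\,\tau^{\alpha_1-\beta_1}\prod_{i=2}^nM_i(\beta_i).
\]
It vanishes unless $\beta_i\in\alpha_i+q\N$ for all $i\geq2$.
In that case $\alpha_1-\beta_1=jq$ with $0\leq j\leq J$, and $j=0$ only for $\beta=\alpha$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:sparse}]
\emph{Border rank.}
Let $A_i$ consist of the $x^\alpha\in A$ with $\alpha_i\geq d/n$, so that $A=A_1\cup\dotsb\cup A_n$.
It suffices to show that every form in the span of $A_1$ has border rank at most $nh(A)$.

Let $\Gamma$ be the set of $\gamma=(\gamma_2,\dotsc,\gamma_n)$ such that $x_2^{\gamma_2}\dotsm x_n^{\gamma_n}$ is a divisor of $A_1$.
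Multiplying these monomials by $x_1^a$ for $0\leq a\leq\lceil d/n\rceil$ gives distinct divisors of $A$.
Hence
\[
  (d/n+1)\,|\Gamma|\leq(d+1)\,h(A),
\]
and so $|\Gamma|\leq nh(A)$.
Apply Lemma~\ref{lem:grid} to each $x^\alpha\in A_1$, with $q=1$ and $Z_i=\{0,1,\dotsc,\alpha_i\}$.
All the resulting grids lie in $\Gamma$.
So any form in the span of $A_1$ is the limit as $\tau\to0$ of linear combinations of the $|\Gamma|$ powers $(x_1+\tau\gamma_2x_2+\dotsb+\tau\gamma_nx_n)^d$.

\emph{Rank.}
Let $B_i$ consist of the $x^\alpha\in A$ for which $\alpha_i$ is the smallest positive exponent.
Again these $n$ sets cover $A$.
It suffices to find at most $6ns(A)$ powers of linear forms whose span contains $B_1$.

Define distinct nodes by $\zeta_0=0$ and
\[
  \zeta_{b+1}=\exp\Bigl(2\pi\sqrt{-1}\sum_{\nu\geq0}b_\nu2^{-\nu-1}\Bigr)
  \qquad\text{for } b=\sum_{\nu\geq0}b_\nu2^\nu,\quad b_\nu\in\{0,1\}.
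\]
Thus $\zeta_1,\zeta_2,\dotsc$ is the van der Corput sequence on the unit circle.
If $q$ is a power of $2$ and $D$ is a multiple of $q$, then $\{\zeta_1,\dotsc,\zeta_D\}$ is a union of cosets of the group of $q$th roots of unity.
The monic polynomial with these roots is therefore a polynomial in $u^q$.

Put $\varphi(b)=b+\lfloor b/n\rfloor$.
For $x^\alpha\in B_1$, choose the data of Lemma~\ref{lem:grid} as follows.
\begin{itemize}
\item If $\alpha_1<2n$, take $q=1$ and $Z_i=\{\zeta_0,\dotsc,\zeta_{\alpha_i}\}$.
\item If $\alpha_1\geq2n$, let $q$ be the largest power of $2$ not exceeding $\alpha_1/n$.
Take $Z_i=\{\zeta_0\}$ if $\alpha_i=0$.
Otherwise take $Z_i=\{\zeta_1,\dotsc,\zeta_D\}$, where $D$ is the least multiple of $q$ greater than $\alpha_i$.
Since $\alpha_i\geq\alpha_1$, we have $D\leq\alpha_i+q\leq\varphi(\alpha_i)$.
\end{itemize}
In both cases $J<2n$ and $Z_i\subset\{\zeta_0,\dotsc,\zeta_{\varphi(\alpha_i)}\}$.
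The right side of \eqref{eq:grid} is a polynomial of degree less than $2n$ in $\tau^q$.
Its constant term $x^\alpha$ is thus a linear combination of its values at $\tau=1,\dotsc,2n$.

Let $\Delta$ be the set of $\gamma=(\gamma_2,\dotsc,\gamma_n)$ such that $x_1x_2^{\gamma_2}\dotsm x_n^{\gamma_n}$ is a divisor of $A$.
Then $|\Delta|\leq s(A)$, and $(\alpha_2,\dotsc,\alpha_n)\in\Delta$ for every $x^\alpha\in B_1$.
Put
\[
  \widetilde\Delta=\bigcup_{\gamma\in\Delta}\ \prod_{i=2}^n\{0,\dotsc,\varphi(\gamma_i)\}.
\]
We have shown that $B_1$ lies in the span of the powers
\[
  (x_1+\tau\zeta_{\gamma_2}x_2+\dotsb+\tau\zeta_{\gamma_n}x_n)^d,
  \qquad \tau\in\{1,\dotsc,2n\},\quad\gamma\in\widetilde\Delta.
\]

It remains to count them.
The set $\Delta$ is closed under decreasing coordinates, and $\widetilde\Delta$ arises from it by stretching in each of the $n-1$ directions in turn.
One stretch replaces every nonempty fiber $\{0,\dotsc,b\}$ in the given direction by $\{0,\dotsc,\varphi(b)\}$.
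Since $\varphi$ is increasing, the new set is again closed under decreasing coordinates.
Since $\varphi(b)+1\leq(1+1/n)(b+1)$, its size has grown by a factor of at most $1+1/n$.
Therefore
\[
  2n\,|\widetilde\Delta|\leq2n\,(1+1/n)^{n-1}s(A)\leq6n\,s(A).\qedhere
\]
\end{proof}

\section{Applications to Waring Rank and Cubature}\label{sec:applications}

In this section we compare Theorems~\ref{thm:sparse} and~\ref{thm:few} with earlier work, and then apply Corollary~\ref{cor:derivatives} to a space that is not spanned by monomials.
All our lower bounds hold over $\R$ as well, since a real decomposition is also a complex one.

\subsection{Forms of high rank}

Fix $n$ and let $d\to\infty$, so that $\rgen\sim d^{n-1}/n!$.
A monomial with exponents $1\leq\alpha_1\leq\dotsb\leq\alpha_n$ has rank $(\alpha_2+1)\dotsm(\alpha_n+1)$ \cite{CCG}.
The largest rank of a monomial is therefore asymptotic to $n!/(n-1)^{n-1}$ times $\rgen$, and this ratio is less than $1$ for $n\geq4$; see \cite{HPST}.
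Buczy\'nski and Teitler \cite{BuT} found forms of greater than generic rank in four variables and odd degree.
Their lower bound falls below $\rgen$ for $n\geq5$ and large $d$.

The usual source of lower bounds for border rank is a matrix $M$ of linear forms on $S_d$, through the inequality
\[
  \br(F)\geq\frac{\operatorname{rank}M(F)}{\max_\ell\operatorname{rank}M(\ell^d)}.
\]
The catalecticant matrices of $F$ give at most $\dim S_{\lfloor d/2\rfloor}\sim2^{1-n}N$.
No choice of $M$ gives more than the cactus rank of $F$, the least length of a finite subscheme of the Veronese variety whose span contains $F$.
This is proved in \cite{Buc}, after earlier results in \cite{Gal,EGOW}.
By a theorem of Bernardi and Ranestad \cite[Thm.~3]{BR}, every form has cactus rank at most
\begin{equation}\label{eq:cactus}
  2\dim S_{\lfloor d/2\rfloor}\sim2^{2-n}N.
\end{equation}
The table gives the limiting ratio of each of these quantities to $\rgen$, rounded.
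\[
\begin{array}{r r r r r}
  \toprule
  n & \text{best monomial} & \text{catalecticants} & \text{barrier \eqref{eq:cactus}} & \text{Theorem~\ref{thm:few}}\\
  \midrule
  4  & 0.889  & 0.500  & 1.000  & 1-\varepsilon\\
  5  & 0.469  & 0.313  & 0.625  & 1-\varepsilon\\
  6  & 0.230  & 0.188  & 0.375  & 1-\varepsilon\\
  8  & 0.049  & 0.063  & 0.125  & 1-\varepsilon\\
  10 & 0.009  & 0.020  & 0.039  & 1-\varepsilon\\
  15 & 0.0001 & 0.0009 & 0.0018 & 1-\varepsilon\\
  \bottomrule
\end{array}
\]

\medskip

Thus Theorem~\ref{thm:few} passes the barrier for every $n\geq5$, by a factor approaching $2^{n-2}/n$.
For $n=5$ it suffices to take $k=40$.
There is no conflict with \cite{Buc}, because the matrix in Corollary~\ref{cor:derivatives} is attached to a whole linear space of forms.
By \cite{BT}, the forms of Theorem~\ref{thm:few} also have rank at least $(1-\varepsilon-o(1))\,\rmax/2$.

Other ways past this barrier appear in \cite{GMR,DM,Lov}.
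They address particular secant varieties or tensor spaces and, unlike our method, they apply to individual rational points.
Lower bounds from independent or rapidly growing coefficients are classical; see \cite{Str}, and \cite{Nar} for recent examples of tensors of high border rank.
Those constructions use at least as many distinct coefficients as the bound they prove.
To our knowledge, no forms with boundedly many terms were known to have rank above \eqref{eq:cactus} in all large degrees.

\begin{remark}
The number of terms has to grow exponentially with $n$.
By Lemma~\ref{lem:grid} with $q=1$, applied with $\alpha_1$ the largest exponent, every monomial has border rank at most $(d/n+1)^{n-1}$.
So a form of border rank at least $(1-\varepsilon)N/n$ has at least $(1-\varepsilon-o(1))\,n^{n-1}/n!$ terms.
Theorem~\ref{thm:few} uses at most $(Cn/\varepsilon)^{n-1}$ terms, where $C$ is an absolute constant.
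\end{remark}

\subsection{Forms with prescribed monomials}

Exact ranks are known for sums of pairwise coprime monomials \cite{CCG} and for binary binomials \cite{BrM}.
Theorem~\ref{thm:sparse} gives up exactness in order to cover all sets of monomials.

\begin{example}
If $A$ is a single monomial, then $s(A)$ equals its rank, by the formula of \cite{CCG}.
If $A$ contains all monomials of degree $d$, then $h(A)=N$ and $s(A)=\dim S_{d-1}$, while $r(A)=\br(A)=\rgen$.
Letting $d\to\infty$ shows that the constant $1/n$ cannot be increased in either lower bound.
If $A=\{x_1^d,\dotsc,x_n^d\}$, then $s(A)=1$ and $r(A)=n$, so the upper bound for rank needs a factor of at least $n$.
\end{example}

\begin{example}[Simultaneous rank]
The simultaneous rank of $A$ is the least number of powers of linear forms whose span contains $A$.
It is studied for sets of monomials in \cite{CV}.
It is at least $r(A)$, and the powers constructed in our proof do not depend on any coefficients.
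So for every $A$ it lies between $s(A)/n$ and $6n^2s(A)$.
\end{example}

\subsection{Cubature formulas}

Let $w$ be a weight function on the cube $[0,1]^p$.
A \defining{cubature formula} of degree $d$ with $r$ nodes is an identity
\[
  \int_{[0,1]^p}f(t)\,w(t)\,dt=\sum_{l=1}^ra_lf(t^{(l)})
\]
valid for all polynomials $f$ of degree at most $d$.
Counting parameters suggests that about $\frac1{p+1}\binom{d+p}{p}$ nodes are needed.
For a given positive weight, the classical lower bound is $\binom{\lfloor d/2\rfloor+p}{p}\sim2^{-p}\binom{d+p}{p}$ \cite{Stroud}, and M\"oller's refinement \cite{Mol} has the same leading term.
We obtain nearly the full parameter count, in all degrees at once, for weights that take finitely many values.
These weights can be chosen as close to the constant $1$ as we like.

\begin{corollary}
Let $k>p\geq1$, and divide $[0,1]^p$ into $k^p$ congruent cubes.
Let $w$ be constant on each of them, with values that are algebraically independent over $\Q$.
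Then for every $d\geq1$, a cubature formula of degree $d$ for $w$ has at least
\[
  \Bigl(1-\frac pk\Bigr)^{p}\frac{1}{p+1}\binom{d+p}{p}
\]
nodes, even if complex nodes and coefficients are allowed.
\end{corollary}

\begin{proof}
Put $n=p+1$ and $\ell_t=x_1+t_1x_2+\dotsb+t_px_n$.
For each small cube $Q$, the form $F_Q=\int_Q\ell_t^d\,dt$ has rational coefficients.
Let $U$ be the span of these forms, and let $c_Q$ be the value of $w$ on $Q$.
A cubature formula with $r$ nodes writes $\sum c_QF_Q$ as a linear combination of $r$ powers.
So $nr\geq h_j(U)$ for all $j$, by Remark~\ref{rem:independent} and Corollary~\ref{cor:derivatives}.

Let $b=\lfloor d/k\rfloor$ and $j=d-pb$, so that $j\geq d(1-p/k)$.
By \eqref{eq:binomial}, it is enough to show that $h_j(U)=\dim S_j$.
Up to nonzero scalars, the derivatives of order $pb$ of $F_Q$ include the forms
\[
  \int_Qt^\beta\ell_t^{\,j}\,dt,\qquad\beta\in\{0,\dotsc,b\}^p.
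\]
Suppose that a linear functional $\psi$ on $S_j$ kills all of these, for all $Q$.
Then the polynomial $P(t)=\psi(\ell_t^{\,j})$ has degree at most $d$, and $\int_Qt^\beta P(t)\,dt=0$ for all such $Q$ and $\beta$.

We use the sign change argument familiar from Angelesco systems \cite{NS}.
A nonzero real polynomial in one variable that is orthogonal on an interval to all polynomials of degree at most $b$ changes sign at least $b+1$ times inside that interval.
Since $k(b+1)>d$, a univariate polynomial of degree at most $d$ is determined by its moments of orders $0,\dotsc,b$ on the $k$ subintervals of $[0,1]$.
The same holds for complex polynomials, by taking real and imaginary parts.
The $p$th tensor power of this injective moment map is injective, so $P=0$.
The powers $\ell_t^{\,j}$ span $S_j$, and therefore $\psi=0$.
\end{proof}

\end{document}
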